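\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\Odr}{\mathcal{O}}
\newcommand{\Op}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Dom}{\mathfrak{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}

\begin{document}

\title[Gap edges in periodic waveguides]{Weakly perturbed periodic waveguides:
gaps and their edges from a discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Borisov and Pankrashkin on the gaps
opened by a small periodic second order perturbation of the Laplacian in a
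cylinder. The spectrum near a crossing of two bands is described by the sign of
one scalar function, which is computed by completing a square in a $2\times2$
determinant. The argument also improves the remainder in the asymptotics of the
extremal quasi-momenta to the optimal order. Some slips in the formulas of the
original statement are corrected, and the corrections are checked on examples.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns gaps in the spectra of periodic waveguides. By the
Floquet--Bloch theory \cite{Ku}, such a spectrum is swept out by a sequence of
band functions of the quasi-momentum, and the edges of a gap are extremal values
of two of them. For Hill's equation the extrema lie at the center and at the
ends of the Brillouin zone \cite{Ea}. For more general operators they may lie
elsewhere \cite{HKSW}, even if there is just one direction of periodicity
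\cite{EKW}.

Gaps in cylinders with a corrugated surface or with small voids were found in
\cite{CNP,BNR}, and edges inside the Brillouin zone were obtained for coupled
strips in \cite{BP1}. Borisov and Pankrashkin \cite{BP} then treated a general
small periodic perturbation of second order. They gave conditions under which a
crossing of two unperturbed bands turns into a gap, together with asymptotics
for its edges and for the quasi-momenta at which these are attained. Borisov and
Exner \cite{BE} used the same mechanism for operators periodic in two
directions. We know of no proof of the theorem of \cite{BP} other than the
original one. That proof freezes the coefficients and localizes the band
functions by minimax estimates. It then expands two eigenvalues and their
eigenfunctions by analytic perturbation theory, uniformly in a rescaled
quasi-momentum, and finally studies the extrema of the two resulting branches.

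In the present paper we fix the energy instead, and ask whether the dispersion
relation has a real root in the quasi-momentum. Up to a small error this is a
quadratic equation. The gap is the set where its discriminant is negative, and
the extremal quasi-momenta are its double roots. The proof needs a Neumann
series and one-variable calculus. It uses neither the minimax principle nor
analytic perturbation theory, and no eigenvalue or eigenfunction is expanded.
Coefficients depending on the small parameter and crossings at the ends of the
zone require no separate treatment. Moreover, the remainder
$\Odr(\e^{3/2}+\e\eta^{1/2})$ obtained in \cite{BP} for the quasi-momenta is
replaced by $\Odr(\e^2+\e\eta)$.

The tools themselves are classical. The reduction to a matrix is the
Feshbach--Schur map, see \cite{DSS}; it is the rigorous form of the two-wave
approximation for nearly free electrons \cite[Ch.~9]{AM}. Such reductions were
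applied to touching bands, for instance, in \cite{QZ,GZ}. The idea of reading
gaps from a discriminant comes from Hill's equation \cite{Ea}, see \cite{LZ} for
a perturbative use, and the rescaling of the quasi-momentum is that of
\cite{BP}. Our contribution is to combine these into a shorter proof with a
sharper conclusion. No result of the above works is used, apart from the basic
Floquet--Bloch facts recalled in the next section.

\section{Formulation of the problem and the main result}

We work in the setting of \cite{BP}. Let $\omega\subset\RR^{n-1}$, $n\geqslant2$,
be a bounded connected Lipschitz domain, $\Omega:=\omega\times\RR$ and
$\square:=\omega\times(0,T)$. The boundary is supposed regular enough for the
Dirichlet Laplacian $\Op_0$ to be self-adjoint on the functions of
$W_2^2(\Omega)$ with zero trace. For small $\e\geqslant0$ put
$\Op_\e:=\Op_0+\e\cL_\e$, where
\[
\cL_\e:=-\sum_{i,m=1}^n\p_iA_{im}\p_m+\iu\sum_{i=1}^n(A_i\p_i+\p_iA_i)+A_0,
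\qquad \p_i:=\frac{\p}{\p x_i}.
\]
The coefficients depend on $\e$ and are $T$-periodic in $x_n$. We require that
$A_{im}=\overline{A_{mi}}\in W^1_\infty(\Omega)$ and that
$A_i\in W^1_\infty(\Omega)$ and $A_0\in L_\infty(\Omega)$ be real. Let
$\eta=\eta(\e)$ be the sum of the distances, in these norms, between the
coefficients of $\cL_\e$ and those of $\cL_0$. We assume that $\eta(\e)\to0$ as
$\e\to+0$.

For $\tau\in\RR$, replacing $\iu\p_n$ by $\iu\p_n-\tau$ gives operators
$\cL_\e(\tau)$ and $\Op_\e(\tau)$ in $L_2(\square)$. Their domain $\Dom$
consists of the functions of $W_2^2(\square)$ that vanish on
$\p\omega\times(0,T)$ and satisfy periodic conditions in $x_n$; we equip it with
the $W_2^2$-norm. We use the following standard facts \cite{Ku}. For small $\e$
the operator $\Op_\e(\tau)$ is self-adjoint with compact resolvent. Its ordered
eigenvalues $E_1(\tau,\e)\leqslant E_2(\tau,\e)\leqslant\dots$, the \emph{band
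functions}, are continuous and $2\pi/T$-periodic in $\tau$, and
\begin{equation}\label{floquet}
\sigma(\Op_\e)=\bigcup_{\tau\in\cB}\sigma\big(\Op_\e(\tau)\big),
\qquad \cB:=(-\pi/T,\pi/T].
\end{equation}
A \emph{gap} is a bounded connected component of $\RR\setminus\sigma(\Op_\e)$.

Let $0<\lambda_1\leqslant\lambda_2\leqslant\dots$ be the Dirichlet eigenvalues
of $\omega$, with real orthonormal eigenfunctions $\psi_l$. The eigenvalues of
$\Op_0(\tau)$ and an orthonormal basis of its eigenfunctions are
\[
\Lambda_{l,s}(\tau)=\lambda_l+\Big(\tau+\frac{2\pi s}{T}\Big)^2,\quad
\Psi_{l,s}=T^{-1/2}\psi_l(x_1,\dots,x_{n-1})\,e^{2\pi\iu s x_n/T},
\]
where $l\in\NN$ and $s\in\ZZ$. We consider a point $\tau_0\in[0,\pi/T]$ and
pairs $(j,p)$, $(k,q)$ such that
\begin{gather}
\Lambda_{j,p}(\tau_0)=\Lambda_{k,q}(\tau_0)=:\Lambda_0,\qquad
\Lambda_{j,p}'(\tau_0)\,\Lambda_{k,q}'(\tau_0)<0,\label{cross}\\
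\Lambda_0\notin\Lambda_{l,s}\big([0,\pi/T]\big)\quad\text{for all }
(l,s)\notin\{(j,p),(k,q)\}.\label{isol}
\end{gather}
Since $\Lambda_{l,-s}(-\tau)=\Lambda_{l,s}(\tau)$, the branches $(j,-p)$ and
$(k,-q)$ form a mirror crossing at $-\tau_0$, with the same properties on
$[-\pi/T,0]$. The letter $\theta\in\{\tau_0,-\tau_0\}$ will label the two
crossings. Put
\[
(\Phi_1,\Phi_2):=(\Psi_{j,p},\Psi_{k,q})\ \text{ for }\theta=\tau_0,\qquad
(\Phi_1,\Phi_2):=(\Psi_{j,-p},\Psi_{k,-q})\ \text{ for }\theta=-\tau_0.
\]
Let $v_1,v_2$ be the slopes of the corresponding branches at $\theta$, so that
$v_1v_2<0$, and let
$b_{im}=b_{im}(\theta):=\langle\cL_0(\theta)\Phi_m,\Phi_i\rangle_{L_2(\square)}$.
Define
\begin{align}
\beta_\pm(\theta)&:=\frac{|v_2|\,b_{11}+|v_1|\,b_{22}\pm2\sqrt{|v_1v_2|}\,|b_{12}|}
{|v_1|+|v_2|},\label{beta}\\
\gamma_\pm(\theta)&:=\frac{b_{22}-b_{11}}{v_1-v_2}\mp
\frac{(v_1+v_2)\,|b_{12}|}{(|v_1|+|v_2|)\sqrt{|v_1v_2|}}.\label{gamma}
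\end{align}
This notation is unambiguous also for $\tau_0=0$. In that case $p\ne0$ by
\eqref{cross}, and $\Lambda_{j,-p}(0)=\Lambda_0$, so $(k,q)=(j,-p)$ by
\eqref{isol}. The two prescriptions then differ by an interchange of the
indices $1$ and $2$, which does not affect \eqref{beta} and \eqref{gamma}.

\begin{theorem}\label{main}
Assume \eqref{cross} and \eqref{isol}.
\begin{enumerate}\renewcommand{\theenumi}{A\arabic{enumi}}
\item\label{A1} If $b_{12}(\theta)\ne0$, then
$\beta_-(\theta)<\beta_+(\theta)$.

\item\label{A2} Suppose that
\begin{equation}\label{overlap}
\beta_l:=\max_{\theta=\pm\tau_0}\beta_-(\theta)<
\beta_r:=\min_{\theta=\pm\tau_0}\beta_+(\theta).
\end{equation}
Then for all sufficiently small $\e>0$ the operator $\Op_\e$ has a gap
$\big(\alpha_l(\e),\alpha_r(\e)\big)$ with
\begin{equation}\label{edges}
\alpha_{l/r}(\e)=\Lambda_0+\e\beta_{l/r}+\Odr(\e^2+\e\eta).
\end{equation}
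Its edges are the maximum and the minimum, respectively, of two consecutive
band functions. Any points $\tau_l(\e),\tau_r(\e)\in\cB$ at which these extrema
are attained satisfy
\begin{equation}\label{points}
\begin{aligned}
\tau_l(\e)&=\theta_l+\e\gamma_-(\theta_l)+\Odr(\e^2+\e\eta),\\
\tau_r(\e)&=\theta_r+\e\gamma_+(\theta_r)+\Odr(\e^2+\e\eta),
\end{aligned}
\end{equation}
where $\theta_l,\theta_r\in\{\tau_0,-\tau_0\}$ are such that
$\beta_-(\theta_l)=\beta_l$ and $\beta_+(\theta_r)=\beta_r$.

\item\label{A3} Condition \eqref{overlap} holds if $b_{12}(\tau_0)\ne0$ and
either the coefficients of $\Op_\e$ are real or $\tau_0=0$.
\end{enumerate}
\end{theorem}

We add some comments on the relation to \cite[Theorem 2.1]{BP}; all references
are to the arXiv text.

\begin{remark}
In \cite{BP} it is also assumed that $j,k\in\{1,2\}$ and that
$\lambda_j,\lambda_k$ are simple. We do not use these assumptions. The
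remainder in \eqref{edges} is the same as there. The one in \eqref{points} is
smaller, and Section~\ref{ss-shift} shows that its order is optimal.
\end{remark}

\begin{remark}\label{rm-slips}
The statement in \cite{BP} is false if read literally, and Theorem~\ref{main}
is its corrected form. That paper uses the quantities
\[
k_1=-\frac{v_1+v_2}{4},\quad k_2=-\frac{b_{11}+b_{22}}{2},\quad
k_3=\frac{v_1-v_2}{4},\quad k_4=\frac{b_{22}-b_{11}}{2},
\]
in terms of which \eqref{beta} and \eqref{gamma} become
\[
\beta_\pm=\pm\frac{|b_{12}|}{|k_3|}\sqrt{k_3^2-k_1^2}-\frac{k_1k_4}{k_3}-k_2,
\qquad
\gamma_\pm=\frac{k_4}{2k_3}\pm\frac{k_1|b_{12}|}{2|k_3|\sqrt{k_3^2-k_1^2}}.
\]
There are three differences.
\begin{itemize}
\item[(a)] The formula for $\beta_\pm$ in \cite{BP} has $+k_2$ in place of
$-k_2$.
\item[(b)] The coefficients $\gamma_l,\gamma_r$ in \cite{BP} equal
$-2\gamma_-,-2\gamma_+$. Also, the expansions of $\tau_{l/r}$ are written around
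$\tau_0$ even when the relevant crossing is $-\tau_0$.
\item[(c)] The coupling condition in \cite{BP} is written with
$\Psi_{j,p},\Psi_{k,q}$ at both points $\pm\tau_0$, while the proof there uses
$b_{12}(\pm\tau_0)\ne0$. This distinction matters only for \eqref{A1} at
$-\tau_0$.
\end{itemize}
Section~\ref{s-ex} confirms that the printed formulas for $\beta_\pm$ and
$\gamma_{l/r}$ and the literal reading in (c) cannot be retained.
\end{remark}

\begin{remark}
If both crossings realize the maximum or the minimum in \eqref{overlap}, then
$\theta_l$ or $\theta_r$ may depend on $\e$ and on the extremal point chosen.
For real coefficients the band functions are even, and both values occur.
\end{remark}

\section{Proof of the main result}

Put $\delta:=\e+\eta$ and fix a number $K$ larger than all
$|\beta_\pm(\pm\tau_0)|$. We consider the energies
\[
E=\Lambda_0+\e\nu,\qquad |\nu|\leqslant K.
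\]
Throughout, $\e>0$ is sufficiently small, and all bounds are uniform in $\e$,
$\nu$ and $\tau$. Steps 1 and 2 are written for $\theta=\tau_0$. They apply
equally to the mirror crossing, with the interval $J_{-\theta}:=-J_\theta$.

\subsection*{Step 1: Reduction to a determinant}
In terms of $\xi:=\tau-\theta$ the two crossing branches are
$\Lambda_0+\xi(v_i+\xi)$, $i=1,2$. They are strictly monotone on $[0,\pi/T]$, so
$v_i+\xi$ has the sign of $v_i$ there. Furthermore,
$\Lambda_{l,s}(\tau)/\Lambda_{l,s}(0)\to1$ as $l+|s|\to\infty$, uniformly for
bounded $\tau$. By \eqref{isol} and compactness there are therefore $c>0$ and a
compact interval $J_\theta$, containing $[0,\pi/T]$ in its interior, on which
\begin{gather}
(v_1+\xi)(v_2+\xi)\leqslant-c,\label{opp}\\
|\Lambda_{l,s}(\tau)-\Lambda_0|\geqslant c\,\Lambda_{l,s}(0)
\quad\text{for }(l,s)\notin\{(j,p),(k,q)\}.\label{far}
\end{gather}

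Let $\tau\in J_\theta$, let $P$ be the orthogonal projection onto the span of
$\Phi_1,\Phi_2$, and let $Q:=I-P$. Both projections commute with $\Op_0(\tau)$.
Write
\[
\Op_\e(\tau)-E=\big(\Op_0(\tau)-\Lambda_0\big)+\e\cM,\qquad
\cM:=\cL_\e(\tau)-\nu.
\]
The operators $\Op_0(\tau),\cM:\Dom\to L_2(\square)$ are polynomials in
$(\tau,\nu)$ with uniformly bounded coefficients. Since
$\Op_0(0):\Dom\to L_2(\square)$ is a continuous bijection, we have
$\|u\|_\Dom\leqslant C\|\Op_0(0)u\|$. Hence, by \eqref{far}, the restriction of
$\Op_0(\tau)-\Lambda_0$ to $Q\Dom$ has a uniformly bounded inverse
$QL_2(\square)\to Q\Dom$. By the Neumann series,
\[
G:=\big(Q(\Op_\e(\tau)-E)Q\big)^{-1}:QL_2(\square)\to Q\Dom
\]
exists and is uniformly bounded too. It is smooth in $(\tau,\nu)$, and
$\p_\tau G=-GQ\big(\p_\tau\Op_\e(\tau)\big)G$ is uniformly bounded.

The $Q$-component of the equation $(\Op_\e(\tau)-E)u=0$ says that
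$Qu=-\e GQ\cM Pu$. The $P$-component then becomes $FPu=0$, where, in the basis
$\Phi_1,\Phi_2$,
\begin{equation}\label{F}
F:=\begin{pmatrix}\xi(v_1+\xi)&0\\0&\xi(v_2+\xi)\end{pmatrix}
+\e P\cM P-\e^2P\cM GQ\cM P.
\end{equation}
This matrix is Hermitian, because $\cM$ and $G$ are symmetric. Thus $\det F$ is
real, and
\begin{equation}\label{disp}
E\in\sigma\big(\Op_\e(\tau)\big)\quad\Longleftrightarrow\quad\det F=0.
\end{equation}

\subsection*{Step 2: The discriminant}
By \eqref{opp} and \eqref{F},
$\det F\leqslant-c\xi^2+C\e|\xi|+C\e^2$. So, for any sufficiently large fixed
$R$,
\begin{equation}\label{neg}
\det F<0\quad\text{if }\tau\in J_\theta\text{ and }|\tau-\theta|\geqslant R\e.
\end{equation}
For $\tau=\theta+\e t$ with $|t|\leqslant R$ put $f(t,\nu):=\e^{-2}\det F$. By
\eqref{F},
\[
\frac F\e=\begin{pmatrix}v_1t+b_{11}-\nu&b_{12}\\b_{21}&v_2t+b_{22}-\nu\end{pmatrix}
+\e t^2+P\big(\cL_\e(\tau)-\cL_0(\theta)\big)P-\e P\cM GQ\cM P,
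\]
and the last three terms are $\Odr(\delta)$ together with their
$t$-derivatives. With $y_i:=(\nu-b_{ii})/v_i$ and $g(\nu):=(y_1+y_2)/2$, the
determinant of the first term is
\[
v_1v_2(t-y_1)(t-y_2)-|b_{12}|^2
=-|v_1v_2|\big(t-g(\nu)\big)^2+\Big[\tfrac14|v_1v_2|(y_1-y_2)^2-|b_{12}|^2\Big].
\]
Since $v_1v_2<0$, we have
$\pm(y_1-y_2)=(\nu-b_{11})/|v_1|+(\nu-b_{22})/|v_2|$. The bracket is therefore a
quadratic polynomial in $\nu$ with the roots \eqref{beta} and the leading
coefficient $\kappa:=(|v_1|+|v_2|)^2/(4|v_1v_2|)$. Substituting the roots into
$g$ gives $g(\beta_\pm)=\gamma_\pm$. Thus
\begin{equation}\label{square}
f(t,\nu)=\kappa(\nu-\beta_-)(\nu-\beta_+)-|v_1v_2|\big(t-g(\nu)\big)^2+\rho,
\qquad |\rho|+|\p_t\rho|\leqslant C\delta.
\end{equation}
We take $R>\max_{|\nu|\leqslant K}|g(\nu)|$ and define the \emph{discriminant}
\[
D_\theta(\nu):=\max_{|t|\leqslant R}f(t,\nu).
\]
It is continuous in $\nu$ and has three properties.
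\begin{itemize}
\item[(i)] \emph{$E\in\sigma(\Op_\e(\tau))$ for some $\tau\in J_\theta$ if and
only if $D_\theta(\nu)\geqslant0$.} This follows from \eqref{disp}, \eqref{neg}
and the intermediate value theorem.

\item[(ii)] \emph{$D_\theta(\nu)=\kappa\big(\nu-\beta_-(\theta)\big)
\big(\nu-\beta_+(\theta)\big)+\Odr(\delta)$.} This is immediate from
\eqref{square}.

\item[(iii)] \emph{If $D_\theta(\nu)=0$, then every $\tau$ in {\rm(i)} equals
$\theta+\e g(\nu)+\Odr(\e\delta)$.} Indeed, the corresponding zero $t$ of
$f(\cdot,\nu)$ is a point of maximum, and $|t|<R$ by \eqref{neg}. So
$\p_tf=0$ there, and \eqref{square} gives $t=g(\nu)+\Odr(\delta)$.
\end{itemize}

\subsection*{Step 3: The gap and its edges}
Assume \eqref{overlap}. Then $\beta_-(\theta)<\beta_+(\theta)$ for both
$\theta$. By (ii) there is a constant $C_0$ such that $D_\theta$ is negative on
$[\beta_-(\theta)+C_0\delta,\beta_+(\theta)-C_0\delta]$ and positive at the
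points $\beta_\pm(\theta)\pm C_0\delta$. The two intervals $J_\theta$ cover
$\cB$. Hence, by (i) and \eqref{floquet}, the energy $\Lambda_0+\e\nu$ lies
outside $\sigma(\Op_\e)$ for $\beta_l+C_0\delta\leqslant\nu\leqslant
\beta_r-C_0\delta$, and it belongs to $\sigma(\Op_\e)$ for
$\nu=\beta_l-C_0\delta$ and for $\nu=\beta_r+C_0\delta$. This gives a gap with
the edges \eqref{edges}. Each band function is continuous and so stays on one
side of the gap. The last one below it has the maximum $\alpha_l$, and the next
one has the minimum $\alpha_r$.

Let $\alpha_r=\Lambda_0+\e\nu_r$ be attained at $\tau_r\in\cB$, and choose
$\theta$ with $\tau_r\in J_\theta$. By (i), $D_\theta$ is non-negative at
$\nu_r$ and negative just to the left of it, so $D_\theta(\nu_r)=0$. As
$\nu_r=\beta_r+\Odr(\delta)$, property (ii) yields
\[
\big(\beta_r-\beta_-(\theta)\big)\big(\beta_r-\beta_+(\theta)\big)=\Odr(\delta).
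\]
The left-hand side has at most two possible values, both independent of $\e$,
and its first factor is positive. Hence $\beta_+(\theta)=\beta_r$ for small
$\e$. Then $g(\nu_r)=\gamma_+(\theta)+\Odr(\delta)$, and (iii) is the second
formula in \eqref{points}. The left edge is treated in the same way, which
proves \eqref{A2}.

Assertion \eqref{A1} is visible from \eqref{beta}. For \eqref{A3} it suffices
therefore to check that $\beta_\pm(-\tau_0)=\beta_\pm(\tau_0)$. For $\tau_0=0$
this was noted after \eqref{gamma}. For real coefficients we have
$\overline{\cL_0(\tau)u}=\cL_0(-\tau)\overline u$, and
$\overline{\Psi_{l,s}}=\Psi_{l,-s}$. Passing to the mirror crossing thus
conjugates the $b_{im}$ and changes the signs of the $v_i$, which leaves
\eqref{beta} unchanged. The proof is complete.\qed

\section{Examples}\label{s-ex}

The examples below are not needed for the proof. They test the coefficients and
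the remainder in Theorem~\ref{main}. In all of them $n=2$, $\omega=(0,\pi)$ and
$T=\pi$, so that $\Lambda_{l,s}(\tau)=l^2+(\tau+2s)^2$. The branches
$(j,p)=(1,-1)$ and $(k,q)=(2,0)$ cross at $\tau_0=1/4$, with $\Lambda_0=65/16$,
$v_1=-7/2$ and $v_2=1/2$. On $[0,1]$ we have $\Lambda_{1,0}\leqslant2$, and all
remaining branches are at least $5$. Thus \eqref{cross} and \eqref{isol} hold.

\subsection{A potential}
Let $\cL_\e=V:=4\cos x_1\cos2x_2$. Then $b_{11}=b_{22}=0$ and $b_{12}=1$. The
edges of the gap are $65/16\pm\e\sqrt7/4+\Odr(\e^2)$, and on $[0,1]$ they are
attained at $\tau=1/4\pm3\e/(2\sqrt7)+\Odr(\e^2)$. We write $\Op^V_\e$ for this
operator.

\subsection{Shifts of the energy and of the quasi-momentum}\label{ss-shift}
For real $a$ and $h$ take $\cL_\e=V+h+2a\iu\p_2+\e a^2$. Then, exactly,
\[
\Op_\e(\tau)=\Op^V_\e(\tau-\e a)+\e h.
\]
The gap moves by $\e h$, and the extremal quasi-momenta move by $\e a$. Here
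$b_{ii}=h-av_i$ and $b_{12}=1$, so \eqref{beta} increases by $h$ and
\eqref{gamma} by $a$, as they must. The formulas printed in \cite{BP} would move
the gap by $-\e h$ when $a=0$, and the quasi-momenta by $-2\e a$.

Now take $h=0$ and $a=\pm\e^\mu$ with $0<\mu\leqslant1$. For both signs
$\cL_0=V$ and $\eta\sim\e^\mu$, but the extremal quasi-momenta of the two
operators differ by $2\e^{1+\mu}$. Hence the remainder in \eqref{points} cannot
be replaced by $o(\e^2+\e\eta)$.

\subsection{Coupling at only one of the crossings}
Let $\cL_\e=\frac32V+\iu(V\p_2+\p_2V)$. Then
\[
\langle\cL_0(\tau)\Psi_{1,-1},\Psi_{2,0}\rangle_{L_2(\square)}=\tfrac72-2\tau,
\qquad
\langle\cL_0(\tau)\Psi_{1,1},\Psi_{2,0}\rangle_{L_2(\square)}=-\tfrac12-2\tau.
\]
The first expression is non-zero at both points $\pm1/4$, while the second one
vanishes at $-1/4$. Thus $b_{12}(-\tau_0)=0$ and
$\beta_-(-\tau_0)=\beta_+(-\tau_0)$. So the coupling condition at $-\tau_0$ has
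to be imposed on the mirror modes, as stated in Remark~\ref{rm-slips}(c).

\end{document}
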